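\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Developability of Sobolev isometric immersions]
{A short proof of regularity and developability for Sobolev isometric immersions of arbitrary co-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jerrard and Pakzad showed that a $W^{2,p}_{loc}$ isometric immersion of an $n$-dimensional flat domain into $\R^{n+k}$ is $C^1$ and $(n-k)$-developable when $p\ge\min\{2k,n\}$, and that the same is true of a scalar function whose Hessian has rank at most $k$. We give a short proof of both theorems, under the same hypotheses, from textbook properties of Sobolev functions. It uses no currents, rectifiable sets, coarea formula or capacity.
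\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

A smooth surface in $\R^3$ that is isometric to a planar domain is {\it developable}: outside its flat parts, it is swept out by segments along which the tangent plane does not turn. For $C^2$ hypersurfaces of any dimension this goes back to Chern and Lashof \cite{ChL} and to Hartman and Nirenberg \cite{HN}, and a version in co-dimension $k<n$ is given in \cite{VWKG}. By the theorems of Nash \cite{Nash} and Kuiper \cite{Kuiper}, no such statement holds in the class $C^1$. Sobolev isometries, which are the admissible deformations in the bending theory of plates, lie between these extremes.

The source of the rigidity is the degeneracy condition
\begin{equation}\label{rank}
\rank D^2u\le k\quad\mbox{a.e. in }\Omega\subset\R^n .
\end{equation}
For $n=2$ and $k=1$, solutions of \eqref{rank} were shown to be developable by Kirchheim \cite{Kir} in $W^{2,\infty}$ and by Pakzad \cite{Pak} in $W^{2,2}$. Jerrard \cite{Jer} extended this to the Monge-Amp\`ere functions of Fu \cite{Fu}. Liu and Pakzad \cite{LP} treated $W^{2,2}$ isometric immersions of co-dimension one in every dimension. The general case is due to Jerrard and Pakzad \cite{JP}. In the opposite direction, Liu, Mal\'y and Pakzad \cite{LMP} found that on a Lipschitz domain the solutions of \eqref{rank} are weakly dense in $W^{2,p}$ if $p<k+1$.

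The proof in \cite{JP} is the only one we know for general $n$ and $k$. It attaches an integral current to the graph of $Du$, following \cite{GMS}, and analyzes its slices by means of the coarea formula on rectifiable sets and two applications of Solomon's separation lemma \cite{Sol}. The continuity of $Du$ then comes from an induction whose main step rests on quasicontinuity and on the behavior of capacity under projections. Our purpose is to replace both parts by short direct arguments.

\subsection{Main results}

We begin with the terminology of \cite{JP}. Throughout, $\Omega\subset\R^n$ is open and $1\le k\le n-1$.

\begin{definition}
Let $O\subset\R^n$ be open. A {\em $d$-plane in $O$} is a connected component $P$ of $\PP\cap O$, where $\PP$ is a $d$-dimensional affine subspace. Thus $P$ is relatively open in $\PP$ and relatively closed in $O$.
\end{definition}

\begin{definition}\label{D.dev}
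A map $u\in C^1(\Omega;\R^q)$ is {\em $(n-k)$-developable} if there are open sets
\[
\emptyset=\Omega_{-1}\subset\Omega_0\subset\dots\subset\Omega_k=\Omega
\]
such that, for $0\le j\le k$, each point of $F_j:=\Omega_j\setminus\Omega_{j-1}$ lies on an $(n-j)$-plane in $\Omega_j$ on which $Du$ is constant.
\end{definition}

The two theorems below are the main results of \cite{JP}. Only the proof is new.

\begin{theorem}\label{T.iso}
Let $p\ge\min\{2k,n\}$, and let $U\in W^{2,p}_{loc}(\Omega;\R^{n+k})$ satisfy
\begin{equation}\label{iso}
\partial_iU\cdot\partial_jU=\delta_{ij}\quad\mbox{a.e. in }\Omega,\qquad 1\le i,j\le n.
\end{equation}
Then $U$ is of class $C^1$ and $(n-k)$-developable.
\end{theorem}

For a map $u$ with values in $\R^q$ we write $w=Du$, a map into the $q\times n$ matrices, and we regard $Dw(x)$ as the linear map $h\mapsto\partial_hw(x)$ on $\R^n$. When $q=1$, its rank is that of the Hessian.

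\begin{theorem}\label{T.rank}
Let $p\ge\min\{2k,n\}$ and $u\in W^{2,p}_{loc}(\Omega;\R^q)$, and suppose that $w=Du$ satisfies $\rank Dw\le k$ a.e. Then $u$ is of class $C^1$ and $(n-k)$-developable.
\end{theorem}

\begin{remark}
It is conjectured in \cite{JP} that $p\ge k+1$ suffices in Theorem \ref{T.rank} when $q=1$. We do not address this question. As in that paper, the stronger assumption is needed only in the last section.
\end{remark}

\subsection{Two examples}

\begin{example}
As noted in \cite{JP}, homogeneous functions such as $u(x)=|(x^1,\dots,x^{k+1})|$ satisfy \eqref{rank} and belong to $W^{2,p}_{loc}$ for all $p<k+1$, without being $C^1$. So the exponent in Theorem \ref{T.rank} is optimal for $k=1$ and for $k=n-1$.
\end{example}

\begin{example}\label{E.sin}
Let $u(x)=\sin x^1$. Neither a value of $Du$ nor the tangent to the image of $Du$ at that value singles out one of the hyperplanes $\{x^1=t\}$. Now adjoin the Legendre transform $x\cdot Du-u$. The image becomes the curve $t\mapsto(\cos t,\ t\cos t-\sin t)$, whose slope at a regular point is exactly $t$. Our proof is built on this observation.
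\end{example}

\subsection{Notation, and the plan of the proof}\label{S.notation}

We write $(g)_{b,r}$ for the mean of $g$ over the ball $B_r(b)$, and $\im$ for the image of a linear map. Besides the theorems of Fubini, Lusin and Lebesgue and the Poincar\'e inequality, we use the following standard facts; see \cite[\S\S4.5, 4.2, 6.6, 2.4]{EG}. Here $1\le p<\infty$.
\begin{itemize}
\item[(a)] {\it Morrey's inequality.} If $B_r\subset\R^d$ and $p>d$, then every $g\in W^{1,p}(B_r)$ has a continuous representative, and $(\operatorname{osc}_{B_r}g)^p\le Cr^{p-d}\int_{B_r}|Dg|^p$.
\item[(b)] {\it Chain rule and locality.} If $g\in W^{1,p}_{loc}$ and $G\in C^1_c$, then $G(g)\in W^{1,p}_{loc}$ and $D(G(g))=DG(g)Dg$. If two Sobolev maps agree on a set, their derivatives agree a.e. on that set.
\item[(c)] {\it $C^1$ approximation.} If $g\in W^{1,p}(\R^d)$ and $\e>0$, there is $\tilde g\in C^1(\R^d)$ such that $g=\tilde g$ and $Dg=D\tilde g$ outside a set of measure less than $\e$.
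\item[(d)] {\it Densities.} If $g\in L^1_{loc}(\R^n)$ and $0\le s<n$, then $r^{-s}\int_{B_r(x)}|g|\to0$ as $r\to0$, for $\calH^s$ a.e. $x$.
\end{itemize}

We need $w\in W^{1,p}_{loc}(\Omega)$ to be defined on lower-dimensional planes. Choose mollifications $w_i$ of $w$, with radii tending to zero so fast that the norms $\|w_i-w\|_{W^{1,p}(\Omega')}$, defined for large $i$, are summable for each $\Omega'\Subset\Omega$. Set $w(x):=\lim_iw_i(x)$ where this limit exists, and $w(x):=0$ elsewhere. If $V\subset\R^n$ is a linear subspace with $\dim V<p$, then
\begin{equation}\label{slices}
\begin{gathered}
\mbox{for a.e. affine plane $S$ parallel to $V$, the restriction $w|_{S\cap\Omega}$}\\
\mbox{is continuous and of class $W^{1,p}_{loc}$, with derivative $Dw|_V$.}
\end{gathered}
\end{equation}
Indeed, by Fubini's theorem the $w_i$ converge in $W^{1,p}_{loc}(S\cap\Omega)$ for a.e. $S$, and hence locally uniformly there by (a).

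\begin{definition}
Let $O\subset\Omega$ be open and $0\le j\le k$. An $(n-j)$-plane $P$ in $O$ is called a {\em leaf in $O$ with value $\xi$} if $w=\xi$ at $\calH^{n-j}$ a.e. point of $P$.
\end{definition}

Section \ref{S.iso} reduces Theorem \ref{T.iso} to Theorem \ref{T.rank}. The heart of the paper is Section \ref{S.leaves}, which produces leaves. We work with
\[
T(x):=\big(Du(x),\ Du(x)x-u(x)\big),
\]
which records the affine map tangent to $u$ at $x$. As in Example \ref{E.sin}, a tangent space to the image of $T$ determines the affine plane $x+\ker Dw(x)$, and not just its direction. This confines a typical level set of $T$ to a single plane. To see that the level set fills a component of this plane in $\Omega$, we count preimages, with signs, in parallel $k$-dimensional slices. The count can change only if preimages escape sideways, which the confinement forbids. For Sobolev maps the count is an integral of a Jacobian, and the only part of the image we need is one $C^1$ graph, supplied by (c) on one slice.

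In Section \ref{S.weak} we take limits to obtain a leaf through every point. In Section \ref{S.strong} we show that a discontinuity would give two intersecting leaves with different values, which is impossible for $p\ge\min\{2k,n\}$.

Several of these ideas are borrowed. The passage from a dense family of leaves to pointwise weak developability and then to continuity is the scheme of \cite{JP}. So are the stratification by rank and the reduction in Section \ref{S.iso}. Lemmas \ref{L.limit} and \ref{L.meet} have counterparts there, and identity \eqref{closed} is a form of the fact, central to \cite{Fu,Jer,JP}, that the graph current has no boundary. We prove all of these below. That a tangent space to the Legendre dual determines the locus of contact is classical in the smooth setting, where it underlies the biduality theorem \cite[Chapter 1]{GKZ}. What we add is the use of this fact together with (b), (c) and Lemma \ref{L.count} in place of the theory of currents, and the argument along chords in Section \ref{S.strong}.

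\section{The rank condition for isometric immersions}\label{S.iso}

This section shows that Theorem \ref{T.iso} is a special case of Theorem \ref{T.rank}. The algebraic part is a lemma of Cartan \cite{Car}, which we prove by the maximal rank argument of Moore \cite{Moo}.

\begin{proposition}\label{P.iso}
If $U\in W^{2,2}_{loc}(\Omega;\R^{n+k})$ satisfies \eqref{iso}, then $w=DU$ satisfies $\rank Dw\le k$ a.e.
\end{proposition}

\begin{proof}
{\bf 1}. Let subscripts denote partial derivatives. Differentiating \eqref{iso} shows that $U_{ij}\cdot U_l$ is antisymmetric in $(i,l)$. It is also symmetric in $(i,j)$, so it vanishes a.e. The identity
\[
U_{ij}\cdot U_{lm}-U_{im}\cdot U_{lj}=\partial_m(U_{ij}\cdot U_l)-\partial_j(U_{im}\cdot U_l)
\]
holds for smooth maps, and by approximation it holds for $U$ in the sense of distributions. Hence its left side vanishes a.e. So for a.e. $x$, the symmetric bilinear map $A:=D^2U(x)$ takes values in the $k$-dimensional space $(\im DU(x))^\perp$ and satisfies
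\begin{equation}\label{gauss}
A(X,Y)\cdot A(X',Y')=A(X,Y')\cdot A(X',Y)\quad\mbox{for all }X,Y,X',Y'\in\R^n.
\end{equation}

{\bf 2}. Choose $X$ to maximize the rank $r\le k$ of $A_X:=A(X,\cdot)$, and choose $Y_1,\dots,Y_r$ such that the vectors $A_XY_i$ are independent. Let $Y'\in\ker A_X$ and $X'\in\R^n$. By \eqref{gauss}, $A(X',Y')$ is orthogonal to $\im A_X$. If it were nonzero, then for small $t\ne0$ the $r+1$ vectors
\[
A_{X+tX'}Y_1,\ \dots,\ A_{X+tX'}Y_r,\qquad t^{-1}A_{X+tX'}Y'=A(X',Y')
\]
would be independent, contradicting the choice of $X$. Thus $\ker A_X\subset\ker Dw(x)$, and $\rank Dw(x)\le r\le k$.
\end{proof}

\section{Leaves through points of maximal rank}\label{S.leaves}

In this section and the next we assume that
\begin{equation}\label{hyp}
u\in W^{2,p}_{loc}(\Omega;\R^q),\qquad k+1\le p<\infty,\qquad w=Du,\qquad\rank Dw\le k\ \mbox{ a.e.},
\end{equation}
and that the representative of $w$ satisfies \eqref{slices}. Our first goal is the following.

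\begin{proposition}\label{P.leaf}
If $\rank Dw=k$ on a subset of positive measure of a ball $B\subset\Omega$, then some $(n-k)$-dimensional leaf in $\Omega$ meets $B$.
\end{proposition}

Take Borel representatives of $u$ and $Dw$. After setting $Dw=0$ on a null set, we may assume that at every point $\rank Dw\le k$ and $(\partial_hw)e=(\partial_ew)h$ for all $e,h\in\R^n$. The map $T=(w,wx-u)$ belongs to $W^{1,p}_{loc}(\Omega;\R^\ell)$, where $\ell=q(n+1)$, and
\begin{equation}\label{DT}
\partial_hT(x)=\big(\partial_hw(x),\ (\partial_hw(x))\,x\big).
\end{equation}
We use this formula to define $DT$ at every point. In particular $\rank DT\le k$ everywhere. Put
\[
L(x):=x+\ker Dw(x).
\]

\begin{lemma}\label{L.dual}
If $\im DT(x')\subset\im DT(x)$, then $x\in L(x')$.
\end{lemma}

\begin{proof}
By \eqref{DT}, every element of $\im DT(x)$ has the form $(M,Mx)$. Applied to $\partial_hT(x')$, this gives $(\partial_hw(x'))(x-x')=0$ for all $h$. By symmetry, $\partial_{x-x'}w(x')=0$.
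\end{proof}

Under the hypothesis of the proposition, some $k\times k$ minor of $Dw$ is nonzero on a subset of $B$ of positive measure. After permuting the coordinates, we write $x=(y,z)\in\R^{n-k}\times\R^k$ and denote this minor by
\[
J:=\det D_zf,
\]
where $f:\Omega\to\R^k$ consists of $k$ entries of $w$. For $\chi\in C^\infty_c(\Omega)$ and compact $E\subset\R^\ell$, the signed count mentioned in the introduction is
\[
I_E(y):=\int_{\R^k}\chi\,\one_E(T)\,J\,dz .
\]
We write $D_{(y^i,z)}$ for the derivative in the $k+1$ variables $(y^i,z)$.

\begin{lemma}\label{L.count}
Fix $\chi\in C^\infty_c(\Omega)$. For every compact $E\subset\R^\ell$ we have $I_E\in W^{1,1}(\R^{n-k})$ and
\begin{equation}\label{dI}
\partial_{y^i}I_E=\int_{\R^k}\one_E(T)\det D_{(y^i,z)}(\chi,f)\,dz .
\end{equation}
Moreover there is a null set $N_\chi\subset\R^{n-k}$, independent of $E$, such that
\begin{equation}\label{Ileb}
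I_E(b)=\lim_{r\to0}(I_E)_{b,r}\qquad\mbox{for all }b\notin N_\chi .
\end{equation}
\end{lemma}

\begin{proof}
{\bf 1}. Let $\Phi$ be a countable, uniformly dense subset of $\{\phi\in C^\infty_c(\R^\ell):0\le\phi\le1\}$. Then each $\one_E$ is the pointwise limit of a sequence in $\Phi$. For $\phi\in\Phi$, define $I_\phi$ by putting $\phi$ in place of $\one_E$.

For $\psi\in C^\infty_c(\Omega)$ we have
\[
\int_\Omega\det D_{(y^i,z)}(\psi\,\phi(T),f)\,dx=0 .
\]
Indeed, the Jacobian of a smooth map with one compactly supported component has integral zero, and we may approximate $(\psi\,\phi(T),f)$ in $W^{1,k+1}_{loc}$ by mollification. On the other hand, $\det D_{(y^i,z)}(\phi(T),f)=0$ because $\rank DT\le k$. So the product rule gives
\begin{equation}\label{closed}
\int_\Omega\phi(T)\det D_{(y^i,z)}(\psi,f)\,dx=0 .
\end{equation}
Take $\psi=\eta(y)\chi$ with $\eta\in C^\infty_c(\R^{n-k})$. Since
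\[
\det D_{(y^i,z)}(\eta\chi,f)=(\partial_{y^i}\eta)\,\chi J+\eta\det D_{(y^i,z)}(\chi,f),
\]
we obtain \eqref{dI} with $\phi$ in place of $\one_E$. Dominated convergence then gives \eqref{dI} itself.

{\bf 2}. By Step 1, all $\phi\in\Phi$ satisfy $|DI_\phi|\le g$, where $g(y):=C\int|D\chi|\,|Df|^k\,dz$ is integrable. Almost every $b$ has the following properties: $\chi J$ is integrable on $\{y=b\}$, the number $M:=\sup_{r>0}(g)_{b,r}$ is finite, and $(I_\phi)_{b,r}\to I_\phi(b)$ for all $\phi\in\Phi$. For such $b$, the Poincar\'e inequality gives $|(I_\phi)_{b,\rho}-(I_\phi)_{b,\rho/2}|\le CM\rho$. Summing over $\rho=r,r/2,r/4,\dots$, we get
\[
|I_\phi(b)-(I_\phi)_{b,r}|\le CMr\qquad\mbox{for all }r>0,\ \phi\in\Phi .
\]
By dominated convergence the same inequality holds for $I_E$, and \eqref{Ileb} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P.leaf}]
{\bf 1}. We first find a piece of the image of $T$ that lies on a $C^1$ graph.

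Fix cutoffs $\chi_m\in C^\infty_c(\Omega)$ such that each compact subset of $\Omega$ has a neighborhood on which some $\chi_m$ equals $1$. By Fubini's theorem we can choose $b\notin\bigcup_mN_{\chi_m}$ such that, on the slice $S:=\Omega\cap\{y=b\}$, the map $T$ is of class $W^{1,p}_{loc}$ with derivative $D_zT$, and $\calH^k(S\cap B\cap\{J\ne0\})>0$. By (c) and Lusin's theorem, there are a compact set $K\subset S\cap B\cap\{J\ne0\}$ with $\calH^k(K)>0$ and a map $\tilde T\in C^1(S;\R^\ell)$ such that
\[
T=\tilde T\ \mbox{ and }\ D_zT=D\tilde T\ \mbox{ on }K,\qquad DT|_K\mbox{ is continuous}.
\]
Pick $a\in K$ such that $K_r:=K\cap\overline{B_r(a)}$ has positive $\calH^k$ measure for every $r>0$.

Let $\tilde f$ consist of the components of $\tilde T$ that correspond to $f$. Since $J(a)\ne0$, the inverse function theorem gives $G\in C^1_c(\R^k;\R^\ell)$ with $\tilde T=G(\tilde f)$ near $a$. After replacing $K$ by a small $K_r$, we may assume that $J$ has constant sign on $K$, and that $T=G(f)$ and $D_zT=DG(f)D_zf$ on $K$. As $D_zf$ is invertible on $K$ and $\rank DT\le k$, it follows that
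\begin{equation}\label{tangent}
\im DT(x')=\im DG(f(x'))\qquad\mbox{for }x'\in K.
\end{equation}
For the same reasons, $\ker Dw=\ker Df$ on $K$. So for $x'=(b,z')\in K$, the plane $L(x')$ is the graph of the affine map
\[
\zeta_{x'}(y):=z'-(D_zf(x'))^{-1}D_yf(x')\,(y-b),
\]
whose coefficients depend continuously on $x'\in K$.

{\bf 2}. Next we confine the level sets. We claim that for $\calL^n$ a.e. $x\in\Omega$,
\begin{equation}\label{confine}
\rank Df(x)=k,\quad x'\in K,\quad T(x)=T(x')\quad\Longrightarrow\quad x\in L(x'),
\end{equation}
and that for $\calH^k$ a.e. $x\in S$,
\begin{equation}\label{inject}
J(x)\ne0,\quad x'\in K,\quad T(x)=T(x')\quad\Longrightarrow\quad x=x'.
\end{equation}

If $T(x)=T(x')$ with $x'\in K$, then $f(x)=f(x')$, and so $x$ belongs to the set $\{T=G(f)\}$. By (b), $DT=DG(f)Df$ a.e. on this set. If $x$ is a point where this identity holds and $\rank Df(x)=k$, then by \eqref{tangent},
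\[
\im DT(x)=\im DG(f(x))=\im DG(f(x'))=\im DT(x').
\]
Now Lemma \ref{L.dual} gives \eqref{confine}. Similarly, (b) applied in $S$ shows that $D_zT=DG(f)D_zf$ at $\calH^k$ a.e. point of $S\cap\{T=G(f)\}$. If $x$ is such a point and $J(x)\ne0$, then $\im DT(x')=\im D_zT(x)\subset\im DT(x)$. Hence $x\in L(x')\cap S=\{x'\}$, which is \eqref{inject}.

{\bf 3}. Let $P$ be the component of $L(a)\cap\Omega$ that contains $a$. We show that $P$ is a leaf.

The set $P$ is the graph of $\zeta_a$ over a connected open set $Y\subset\R^{n-k}$. Let $Y'\Subset Y$ be any connected open set containing $b$, and choose $\chi=\chi_m$ equal to $1$ near the graph of $\zeta_a$ over $\overline{Y'}$. For all small $r$, continuity of $x'\mapsto\zeta_{x'}$ ensures that
\begin{equation}\label{tube}
\chi=1\mbox{ near }L(x')\cap(Y'\times\R^k),\qquad\mbox{for every }x'\in K_r.
\end{equation}
Apply Lemma \ref{L.count} with the compact set $E:=T(K_r)$. The integrand in \eqref{dI} vanishes unless $T(x)\in E$, $\rank Df(x)=k$ and $D\chi(x)\ne0$. By \eqref{confine} and \eqref{tube}, these conditions are incompatible for a.e. $x$ with $y\in Y'$. Therefore $I_E$ is a.e. constant in $Y'$. By \eqref{Ileb}, \eqref{inject} and \eqref{tube}, the constant is
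\[
I_E(b)=\int_{K_r}J\,d\calH^k\ne0 .
\]

Consequently, for a.e. $y\in Y'$, the set of $z$ with $T(y,z)\in T(K_r)$ and $J(y,z)\ne0$ has positive measure. By \eqref{confine} and Fubini's theorem, for a.e. $y\in Y'$ there is then a point $x'\in K_r$ such that
\[
w(y,\zeta_{x'}(y))=w(x').
\]
Let $r\to0$ along a sequence. Since $w|_K$ is continuous, and $w(y,\cdot)$ is continuous for a.e. $y$ by \eqref{slices}, we conclude that $w(y,\zeta_a(y))=w(a)$ for a.e. $y\in Y'$. Countably many such sets $Y'$ cover $Y$. So $P$ is a leaf, and it meets $B$ at $a$.
\end{proof}

\section{A leaf through every point}\label{S.weak}

We continue to assume \eqref{hyp}. For $0\le j\le k$, let $\Omega_j$ be the largest open subset of $\Omega$ in which $\rank Dw\le j$ a.e. Put $\Omega_{-1}=\emptyset$ and $F_j=\Omega_j\setminus\Omega_{j-1}$, and note that $\Omega_k=\Omega$.

\begin{proposition}\label{P.weak}
Every point of $F_j$ lies on an $(n-j)$-dimensional leaf in $\Omega_j$.
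\end{proposition}

The proof rests on a compactness property of leaves, which we will need once more in Section \ref{S.strong}.

\begin{lemma}\label{L.limit}
Let $O\subset\Omega$ be open and $0\le j\le k$. Let $P_m$ be $(n-j)$-dimensional leaves in $O$ with values $\xi_m$, and suppose that $x_m\in P_m$ and $x_m\to x_0\in O$. Then $x_0$ lies on an $(n-j)$-dimensional leaf in $O$ whose value is the limit of a subsequence of $(\xi_m)$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which the directions of the $P_m$ converge. Choose orthonormal coordinates $(y,z)\in\R^{n-j}\times\R^j$, centered at $x_0$, in which the limiting direction is $\{z=0\}$. For large $m$, the affine span of $P_m$ is the graph of an affine map $\zeta_m$, and $\zeta_m\to0$ locally uniformly.

Let $P=Y\times\{0\}$ be the component of $O\cap\{z=0\}$ containing $x_0$, and let $Y'\Subset Y$ be a connected open set containing $0$. For large $m$, the graph of $\zeta_m$ over $Y'$ is a connected subset of $O$ containing $x_m$, so it lies in $P_m$. Thus for a.e. $y\in Y'$ we have $w(y,\zeta_m(y))=\xi_m$ for all large $m$. By \eqref{slices}, $\xi_m\to w(y,0)$ for a.e. $y\in Y'$. Since $Y'$ was arbitrary, $P$ is a leaf with value $\lim\xi_m$.
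\end{proof}

\begin{proof}[Proof of Proposition \ref{P.weak}]
Each component of $\Omega_0$ is a leaf, since $Dw=0$ a.e. in $\Omega_0$. If $j\ge1$ and $x\in F_j$, then $x\notin\Omega_{j-1}$, so in every ball $B\subset\Omega_j$ centered at $x$ we have $\rank Dw=j$ on a set of positive measure. By Proposition \ref{P.leaf}, with $(\Omega_j,j)$ in place of $(\Omega,k)$, every such ball meets an $(n-j)$-dimensional leaf in $\Omega_j$. Now apply Lemma \ref{L.limit} with $O=\Omega_j$.
\end{proof}

\section{Continuity of the derivative}\label{S.strong}

We now turn to the setting of Theorem \ref{T.rank}. Lowering $p$ if necessary, we may assume that
\[
p=\min\{2k,n\}.
\]
Then $k+1\le p\le n$, so \eqref{hyp} holds. We take the representative of $w$ defined in Section \ref{S.notation}. It remains to prove the following.

\begin{proposition}\label{P.strong}
There is a continuous map $\bar w$ on $\Omega$ that equals $w$ a.e. and is constant on every leaf.
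\end{proposition}

Indeed, this implies that $u\in C^1$ with $Du=\bar w$, and Proposition \ref{P.weak} then shows that the sets $\Omega_j$ are as required in Definition \ref{D.dev}. This proves Theorem \ref{T.rank}, and Theorem \ref{T.iso} follows by Proposition \ref{P.iso}.

Let $Z$ be the set of $x\in\Omega$ at which $r^{p-n}\int_{B_r(x)}|Dw|^p$ does not tend to zero as $r\to0$. By (d),
\begin{equation}\label{Z}
\calH^{n-p}(Z)=0 .
\end{equation}

\begin{lemma}\label{L.meet}
If $P$ is a leaf with value $\xi$, in any open subset of $\Omega$, then $w=\xi$ at every point of $P\setminus Z$. Any two leaves that intersect have the same value.
\end{lemma}

\begin{proof}
Let $x\in P\setminus Z$ and $\dim P=n-j$. The first assertion is clear if $j=0$. Otherwise, choose orthonormal coordinates $(y,z)\in\R^{n-j}\times\R^j$, centered at $x$, such that $P\subset\{z=0\}$. For small $r$ we have $w(y,0)=\xi$ for a.e. $|y|<r$. Using \eqref{slices}, apply (a) to $w(y,\cdot)$ on $\{|z|<r\}$ and integrate in $y$. This gives
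\[
r^{-n}\int_{B_r(x)}|w-\xi|^p\le Cr^{p-n}\int_{B_{2r}(x)}|Dw|^p\longrightarrow0\qquad\mbox{as }r\to0.
\]
So the mollifications of $w$ converge to $\xi$ at $x$, that is, $w(x)=\xi$.

If two leaves intersect, their intersection is a nonempty, relatively open subset of an affine plane of dimension at least $\max\{n-2k,0\}=n-p$. By \eqref{Z} it contains a point outside $Z$, and both values equal $w$ at that point.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P.strong}]
{\bf 1}. By Proposition \ref{P.weak} and Lemma \ref{L.meet}, we can define $\bar w(x)$ as the common value of all leaves through $x$. Then $\bar w$ is constant on every leaf, and $\bar w=w$ outside $Z$.

Suppose that $\bar w$ is discontinuous at $x_0\in\Omega$. Then for some $\e>0$, the point $x_0$ is in the closure of
\[
\Sigma:=\{x\in\Omega:|\bar w(x)-\bar w(x_0)|\ge\e\}.
\]
Let $j$ be the {\em largest} index such that $x_0$ is in the closure of $\Sigma\cap F_j$. Then there is an open ball $B\subset\Omega$, centered at $x_0$, with
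\begin{equation}\label{maximal}
\Sigma\cap B\subset\Omega_j .
\end{equation}

{\bf 2}. We claim that every $x\in\Sigma\cap F_j\cap B$ lies on an $(n-j)$-dimensional leaf in $B$.

By Proposition \ref{P.weak}, $x$ lies on an $(n-j)$-dimensional leaf $P$ in $\Omega_j$. Let $\PP$ be its affine span. It suffices to show that $P$ contains $\calH^{n-j}$ almost all of the disk $\Delta:=\PP\cap B$. If $j=k$, then $\Omega_j=\Omega$ and so $\Delta\subset P$.

Assume that $j<k$, and fix a unit vector $e$ parallel to $\PP$. Let $V$ be spanned by $e$ and the directions normal to $\PP$, so that $\dim V=j+1<p$. By \eqref{Z}, the orthogonal projection of $Z$ onto $V^\perp$ is $\calH^{n-j-1}$ null. Hence a.e. plane parallel to $V$ misses $Z$, and by \eqref{slices}, $\bar w=w$ is continuous on a.e. such plane. These planes cut $\PP$ along the lines parallel to $e$. Therefore $\bar w$ is continuous on a.e. chord $\sigma$ of $\Delta$ parallel to $e$.

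For such a chord, $P\cap\sigma$ is open in $\sigma$, and it is also closed in $\sigma$. To see this, let $x'\in\sigma$ be a limit point of $P\cap\sigma$. By continuity $\bar w(x')=\bar w(x)$, so $x'\in\Sigma\cap B\subset\Omega_j$ by \eqref{maximal}. Since $P$ is closed in $\Omega_j$, we get $x'\in P$.

Thus $\one_P$ is constant on a.e. chord parallel to $e$, so $\partial_e\one_P=0$ in $\Delta$ in the sense of distributions. As $e$ was arbitrary, $\one_P$ is a.e. constant in $\Delta$. The constant is $1$, because $P\cap\Delta$ is nonempty and open in $\Delta$. This proves the claim.

{\bf 3}. Take $x_m\in\Sigma\cap F_j\cap B$ with $x_m\to x_0$. By Step 2, each $x_m$ lies on an $(n-j)$-dimensional leaf in $B$, whose value is $\bar w(x_m)$. Lemma \ref{L.limit}, with $O=B$, gives a leaf through $x_0$ whose value is at distance at least $\e$ from $\bar w(x_0)$. This contradicts the definition of $\bar w(x_0)$, and so $\bar w$ is continuous.
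\end{proof}

\end{document}
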